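\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\vre}{\varepsilon}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Splitting fields without a sieve]{Splitting fields in arithmetic groups without sieves or spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodnik and Nevo proved that the splitting field of an element of bounded height in an $S$-arithmetic group has the largest possible Galois group, outside an exceptional set which is smaller by a power. We give an elementary proof in the same generality. It uses no sieve, no property $(\tau)$, no equidistribution in congruence classes and no algebraic groups over finite fields. Most elements of height at most $T^2$ are products of two elements of height about $T$, so by H\"older's inequality it suffices to bound the intersection of many translates of the exceptional set. A $\mathfrak p$-adic determinant shows that this intersection lies on few hypersurfaces.
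\end{abstract}

\maketitle

\section{Introduction}

Almost every monic integral polynomial of degree $d$ has Galois group $S_d$. By a theorem of Gallagher \cite{g}, there are only $O_d(T^{d-1/2}\log T)$ exceptions with coefficients bounded by $T$. Gorodnik and Nevo \cite{gn} found that characteristic polynomials behave similarly. For example, among the $N$ elements of $\mathrm{SL}_d(\mathbb Z)$ in a large norm ball, all but $O(N^{1-\delta})$ have a characteristic polynomial with Galois group $S_d$. In this paper we prove their theorems by classical means.

Throughout, $F\subset\bar F\subset\mathbb C$ is a number field, and ${\sf G}\subset\mathrm{GL}_m$ is a connected, simply connected, $F$-simple semisimple group. We fix a finite set $S$ of places, including the Archimedean ones, for which $G=\prod_{v\in S}{\sf G}(F_v)$ is not compact, and put $\Gamma={\sf G}(O_S)$. The height of $g\in G$ is $\Ht(g)=\prod_{v\in S}\Ht_v(g_v)$, where $\Ht_v$ is the Euclidean norm of the matrix for Archimedean $v$ and the maximum norm otherwise. Let
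$$
B_T=\{g\in G:\Ht(g)\le T\},\qquad \Gamma_T=\Gamma\cap B_T,\qquad N_T=|\Gamma_T|.
$$
Write $F_\gamma$ for the extension of $F$ generated by the eigenvalues of $\gamma$, and $F_{\sf T}$ for the splitting field of a maximal $F$-torus $\sf T$. Let $F_{\sf G}$ be the intersection of all the fields $F_{\sf T}$, and let $W({\sf G})$ be the Weyl group.

\begin{thm}[\cite{gn}]\label{th:split}
For some $\delta>0$, all but $O(N_T^{1-\delta})$ elements $\gamma\in\Gamma_T$ satisfy $F_\gamma\supset F_{\sf G}$ and $\Gal(F_\gamma/F_{\sf G})\simeq W({\sf G})$.
\end{thm}

Over $F$ itself the answer is the group $\Pi({\sf G})$ of automorphisms of the character lattice $X({\sf T})$ generated by $W({\sf G})$ and $\Gal(F_{\sf T}/F)$. Up to isomorphism it is the same for all $\sf T$.

\begin{thm}[\cite{gn}]\label{th:general}
For some $\delta>0$, all but $O(N_T^{1-\delta})$ elements $\gamma\in\Gamma_T$ satisfy $\Gal(F_\gamma/F)\simeq\Pi({\sf G})$.
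\end{thm}

\begin{remark}{\rm
Our proof gives a very small $\delta$. A remark in \cite{gn} supplements the theorems with a value of $\delta$ in terms of the automorphic spectrum, which plays no part in our argument. Remark \ref{r:exp} shows how that value is recovered if the spectral input is granted.
}\end{remark}

The proof in \cite{gn} combines Kowalski's large sieve, the analysis of Frobenius classes by Jouve, Kowalski and Zywina \cite{jkz}, and the counting theorems of \cite{gn1,gn2}. For random walks, Lubotzky and Meiri \cite{lm} replaced the large sieve by Chebyshev's inequality. Bary-Soroker and Garzoni \cite{bg} replaced the Frobenius classes by thin sets, and noted that thin sets can be treated in balls as well. These deductions can be made short, but the power saving in each of them comes from a uniform spectral gap for congruence quotients. For height balls this is Clozel's theorem on property $(\tau)$ \cite{c}, which has to be turned into an effective lattice point count and then combined with strong approximation, point counts over finite fields and Chebotarev's theorem.

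None of these results is needed below. Beyond textbook algebra and the basic structure of semisimple groups, we use only the Cartan decomposition and Siegel sets. The proof rests on one principle: \emph{a set is sparse if the intersection of $k$ random translates of it is sparse}. With $k=2$ it handles subvarieties, and with $k$ large it handles the elements at which a resolvent has a root.

Several ingredients are borrowed. The use of H\"older's inequality is that of K\H{o}v\'ari, S\'os and Tur\'an, and intersections of translates of the set of squares appear in \cite{bgp}. The determinant method is due to Bombieri and Pila \cite{bp}, and its $p$-adic form to Heath-Brown \cite{hb}. Castillo and Dietmann \cite{cd} applied it to resolvents over affine space. Becker and Breuillard \cite{bb} passed from subgroups to subvarieties without congruences in the setting of random walks, and our treatment of subgroups adapts an estimate of Eskin and Margulis \cite{em}. The reduction to Hilbert irreducibility follows \cite{bg}, where the role of ramification, going back to Corvaja and Zannier, is also discussed. What appears to be new is that translation and the determinant method together can replace the spectral gap.

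\section{The determinant method for arithmetic groups}

We write $c,c'$ for constants which may change from line to line. Since ${\sf G}\subset\mathrm{SL}_m$, we have $\Ht_v\gg1$, $\Ht(gh)\ll\Ht(g)\Ht(h)$ and $\Ht(g^{-1})\ll\Ht(g)^m$. We recall two classical facts.

\emph{Cartan decomposition} (\cite[Ch.~I, \S5]{h}, \cite[\S3.3]{t}). Let $A=\prod_{v\in S} A_v$, where $A_v$ is the group of points of a maximal $F_v$-split torus. Then $G=QAQ$ for a compact neighbourhood $Q$ of $e$, and $\vol(QaQ)\asymp\prod_{v,\beta}\max(1,|\beta(a_v)|_v)$. Here $\beta$ runs over the roots of $A_v$ with multiplicity, and $|\cdot|_v$ is the module of $F_v$. Up to $O(1)$, the logarithms of this product and of $\Ht(a)$ are continuous positively homogeneous functions of the vector $\log|a|$, positive away from $0$. If $\alpha>0$ is the maximum of their ratio, it follows that
\begin{equation}\label{eq:vol}
\vol(B_T)=T^{\alpha+o(1)}.
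\end{equation}
The squares have finite index in $A$, and $\Ht(a^2)\asymp\Ht(a)^2$. Hence
\begin{equation}\label{eq:half}
B_{T^2}\subset B_{cT}B_{cT}.
\end{equation}

\emph{Reduction theory} (\cite[Ch.~4 and Th.~5.1]{pr}). We have $G=\Gamma\mathcal F$, where $\mathcal F$ is a finite union of translates of the product of an Archimedean Siegel set and a compact set. Along the cone defining a Siegel set, the Haar density decays exponentially and the height grows at most exponentially. So for some $\kappa>0$,
\begin{equation}\label{eq:cusp}
\vol(\mathcal F\setminus B_R)\ll R^{-\kappa}.
\end{equation}

For $Z\subset{\sf G}(\mathbb C)$ and $T\ge\Ht(e)$, put $\mu_T(Z)=|Z\cap\Gamma_T|/N_T$. Let $\mathbb E_b$ denote the average over $b=(b_1,\dots,b_k)\in\Gamma_T^k$.

\begin{prop}\label{p:translates}
We have $N_T=T^{\alpha+o(1)}$. Moreover, given $k\ge1$ and $\sigma>0$, there is $\sigma'>0$ such that for any $Z$ and $C_0$, the bound
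$$
\mathbb E_b\,\mu_T\big(Zb_1^{-1}\cap\dots\cap Zb_k^{-1}\big)\le C_0T^{-\sigma}\quad\text{for all }T
$$
implies $\mu_T(Z)\ll_{C_0,k,\sigma}T^{-\sigma'}$.
\end{prop}

\begin{proof}
Fix a compact symmetric neighbourhood $U$ of $e$ with $U^2\cap\Gamma=\{e\}$. For $x\in G$ the sets $U\gamma x$, $\gamma\in\Gamma$, are disjoint, and so are the sets $x\gamma U$. By \eqref{eq:vol}, uniformly in $x$,
\begin{equation}\label{eq:pack}
|\Gamma x\cap B_T|+|x\Gamma\cap B_T|\le T^{\alpha+o(1)}.
\end{equation}
Let $\vre>0$ and $R=T^\vre$. By \eqref{eq:cusp} and \eqref{eq:pack}, for any fixed $c$,
\begin{equation}\label{eq:far}
\vol(B_{cT}\setminus\Gamma B_R)\le\int_{\mathcal F\setminus B_R}|\Gamma x\cap B_{cT}|\,dx\le T^{\alpha-\kappa\vre+o(1)}.
\end{equation}
Put $T'=T^{1+2m\vre}$. For large $T$, the sets $\gamma B_R$ with $\gamma\in\Gamma_{T'}$ therefore cover at least half of $B_T$, so $N_{T'}\ge T^{\alpha-\alpha\vre+o(1)}$. As $\vre$ is arbitrary, this and \eqref{eq:pack} give the first claim.

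Write each $\gamma\in\Gamma_{T^2}$ as $g_\gamma h_\gamma$ according to \eqref{eq:half}. If $g_\gamma U$ meets $aB_R$ with $a\in\Gamma$, then both $a$ and $a^{-1}\gamma$ lie in $\Gamma_{T'}$. Otherwise $g_\gamma U\subset B_{cT}\setminus\Gamma B_R$. A point $z$ lies in $g_\gamma U$ only if $z^{-1}\gamma\in B_{cT}$, which by \eqref{eq:pack} happens for at most $T^{\alpha+o(1)}$ elements $\gamma$. So \eqref{eq:far} shows that all but $T^{2\alpha-\kappa\vre+o(1)}$ elements of $\Gamma_{T^2}$ lie in $\Gamma_{T'}\Gamma_{T'}$. Consequently
$$
\mu_{T^2}(Z)\le T^{-\kappa\vre+o(1)}+T^{4\alpha m\vre+o(1)}\,q,
$$
where $q$ is the average of $\mu_{T'}(a^{-1}Z)$ over $a\in\Gamma_{T'}$. By H\"older's inequality, $q^k$ is at most the proportion of $(a,b_1,\dots,b_k)\in\Gamma_{T'}^{k+1}$ with all $ab_j\in Z$. By hypothesis this is at most $C_0T^{-\sigma}$. Now take $\vre=\sigma/(8\alpha mk)$.
\end{proof}

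We next treat cosets, and then all subvarieties.

\begin{prop}\label{p:cosets}
There is $\sigma>0$ such that $\mu_T(\gamma_0{\sf L})\ll T^{-\sigma}$, uniformly over $\gamma_0\in\Gamma$ and proper algebraic subgroups ${\sf L}\subset{\sf G}$.
\end{prop}

\begin{proof}
We first show that few elements fail to stretch a given vector. Fix $v\in S$ and an irreducible algebraic representation $\pi$ of $\sf G$ over $F_v$. There is $s>0$ such that for all nonzero matrices $M$ and nonzero vectors $\zeta$,
\begin{equation}\label{eq:sub}
\vol\{u\in U:\|M\pi(u)\zeta\|\le\lambda\|M\|\|\zeta\|\}\ll\lambda^s.
\end{equation}
Indeed, we may take $\|M\|=\|\zeta\|=1$ and, by compactness, work near one triple $(M,\zeta,u)$. By irreducibility, some coordinate of $M\pi(u)\zeta$ is not identically zero in $u$. By the Weierstrass preparation theorem it is locally a unit times a monic polynomial in a suitable coordinate of $u$, and for monic polynomials the bound is clear.

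For $\eta>0$, let $Y=\{g\in B_{cT}:\|\pi(g)\zeta\|\le cT^{-\eta}\|\pi(g)\|\|\zeta\|\}$. By \eqref{eq:sub},
$$
\vol(U)\vol(Y)=\int_{B_{c'T}}\vol\{u\in U:gu\in Y\}\,dg\le T^{\alpha-\eta s+o(1)}.
$$
Counting disjoint sets $U\gamma$ inside $Y$, we get, uniformly in $\zeta\neq0$,
\begin{equation}\label{eq:stretch}
\mu_T\{\gamma:\ \|\pi(\gamma)\|\ge T^\eta,\ \|\pi(\gamma)\zeta\|\le\|\zeta\|\}\le T^{-\eta s+o(1)}.
\end{equation}
The same holds with $\pi(\gamma^{-1})$ in place of $\pi(\gamma)$, on replacing the balls by their inverses.

We may replace $\sf L$ by the Zariski closure of ${\sf L}\cap\Gamma$, which is defined over $F$. Finite subgroups of $\mathrm{GL}_m(F)$ have bounded order, so we may assume $\dim{\sf L}>0$. Let $\mathfrak l\subset\mathfrak g$ be the Lie algebras, and let $\xi\in\bigwedge\mathfrak g$ span the top exterior power of $\mathfrak l$. The line through $\xi$ is preserved by $\sf L$. The largest normal subgroup of $\sf G$ preserving it is defined over $F$, and is finite because $\sf G$ is $F$-simple.

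For each $v\in S$, fix a decomposition of $\bigwedge\mathfrak g\otimes F_v$ into irreducibles, independent of $\sf L$. Consider the summands $\pi$ in which $\xi$ has a nonzero component. Their common kernel is finite, so their weights span a subgroup of finite index in the character group of $A_v$. Also $\det\pi=1$. The Cartan decomposition therefore gives $\Ht_v(g)\ll\max_\pi\|\pi(g)\|^c$, and $\|\pi(g)\|\ll\|\pi(g^{-1})\|^c$. Hence there is $\eta>0$, independent of $\sf L$, with the following property. If $T$ is large and $\Ht(\gamma)>T^{1/2}$, then for some $v$ and one of these $\pi$, both $\|\pi(\gamma)\|$ and $\|\pi(\gamma^{-1})\|$ exceed $T^\eta$.

Let $\zeta$ be the component of $\xi$ in $\pi$, and $\zeta'=\pi(\gamma_0)\zeta$. If $\gamma\in\gamma_0{\sf L}$, then $\pi(\gamma)\zeta$ is a multiple of $\zeta'$, so
$$
\frac{\|\pi(\gamma)\zeta\|}{\|\zeta\|}\cdot\frac{\|\pi(\gamma^{-1})\zeta'\|}{\|\zeta'\|}=1.
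$$
One factor is at most $1$, and so $\gamma$ lies in one of $O(1)$ sets to which \eqref{eq:stretch} applies. Finally, $\mu_T(\Gamma_{T^{1/2}})=T^{-\alpha/2+o(1)}$.
\end{proof}

The degree of a closed subvariety of $\mathrm{Mat}_m(\mathbb C)$ will mean the sum of the degrees of its components. It is unchanged by translation in $\sf G$.

\begin{prop}\label{p:var}
There is $\sigma>0$ such that $\mu_T({\sf V})\ll_{\deg{\sf V}}T^{-\sigma}$ for every proper closed subvariety ${\sf V}\subset{\sf G}$. The exponent does not depend on the degree.
\end{prop}

\begin{proof}
We use induction on $\dim{\sf V}$, starting from the empty set, and may assume that $\sf V$ is irreducible. Its stabiliser ${\sf L}=\{g:{\sf V}g={\sf V}\}$ is a proper algebraic subgroup. Unless $b_2\in b_1{\sf L}$, the variety ${\sf V}b_1^{-1}\cap{\sf V}b_2^{-1}$ has smaller dimension, and its degree is at most $(\deg{\sf V})^2$ by B\'ezout's inequality. By Proposition \ref{p:cosets} and the inductive hypothesis, Proposition \ref{p:translates} applies with $k=2$. Only the constant $C_0$ depends on the degree.
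\end{proof}

We come to the main estimate, a form of Hilbert's irreducibility theorem for $\Gamma$.

\begin{prop}\label{p:hilbert}
Let $E\subset\bar F$ be a finite extension of $F$. Let $f\in E[{\sf G}][y]$ be monic of degree $r\ge2$ and irreducible over $\mathbb C({\sf G})$. Then for some $\sigma'>0$,
$$
\mu_T\{\gamma:\ f(\gamma,y)\text{ has a root in }E\}\ll T^{-\sigma'}.
$$
\end{prop}

\begin{proof}
Let $\sigma$ be as in Proposition \ref{p:var}, let $\Delta\ne0$ be the discriminant of $f$, and put ${\sf D}=\{\Delta=0\}\subset{\sf G}$. It suffices to treat the set $Z$ of $\gamma\in\Gamma\setminus{\sf D}$ for which there is a root in $E$. Choose such a root $y(\gamma)$ for each $\gamma\in Z$.

Write the coefficients of $f$ as polynomials in the matrix entries over the ring $O$ of $S'$-integers of $E$, where $S'$ is finite and contains the places above $S$. Then $y(\gamma)\in O$. There is a constant $C$ such that, for large $T$ and $a,b\in\Gamma_T$ with $ab\in Z$,
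\begin{equation}\label{eq:size}
|y(ab)|_w,\ |\Delta(ab)|_w\le T^{C/|S'|}\qquad(w\in S').
\end{equation}
Recall that a nonzero $x\in O$ has norm $|O/xO|=\prod_{w\in S'}|x|_w$. Put
$$
\vre=\frac{\sigma}{2m^2[E:\mathbb Q]},\qquad \ell=\lfloor2C/\vre\rfloor+1,\qquad k=2\ell^{m^2}.
$$

Call $b\in\Gamma_T^k$ \emph{generic} if no two of the divisors ${\sf D}b_j^{-1}$ share a component. Fix a point $x$ on each component of $\sf D$. If $b$ is not generic, then $b_j\in b_ix^{-1}{\sf D}$ for some such $x$ and some $i\ne j$. By Proposition \ref{p:var}, these $b$ form a proportion $O(T^{-\sigma})$.

We claim that for generic $b$ the set
$$
Z_b=\{a\in\Gamma_T:\ ab_1,\dots,ab_k\in Z\}
$$
lies on $O(T^{\sigma/2})$ proper subvarieties of bounded degree. Given this, Proposition \ref{p:var} yields $\mathbb E_b\,\mu_T(Z_b)\ll T^{-\sigma/2}$, and Proposition \ref{p:translates} finishes the proof. We may assume that $T$ is large.

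\emph{Partition of $Z_b$.} By Bertrand's postulate, we can choose $\lfloor Ck/\vre\rfloor+1$ primes $\mathfrak p$ of $O$ with $T^\vre\le N\mathfrak p\ll T^{\vre[E:\mathbb Q]}$. By \eqref{eq:size}, for each $a\in Z_b$ one of them does not divide $\prod_j\Delta(ab_j)$. Sort the elements $a$ into classes according to this prime $\mathfrak p$ and the residues of $a,y(ab_1),\dots,y(ab_k)$ modulo $\mathfrak p$. Each prime gives at most $(N\mathfrak p)^{m^2}r^k$ classes, so there are $O(T^{\sigma/2})$ classes in all.

\emph{A linear relation on each class.} Fix a class and an element $a_0$ of it. The root $y(a_0b_j)$ is simple modulo $\mathfrak p$. By Hensel's lemma there is a power series $\psi_j$ in $m^2$ variables over the completion $O_{\mathfrak p}$ such that $y(ab_j)=\psi_j(a-a_0)$ throughout the class. At most $\ell^{m^2}=k/2$ monomials have degree less than $\ell$. So, modulo $\mathfrak p^\ell$, the vectors
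$$
\mathbf y(a)=(y(ab_1),\dots,y(ab_k))
$$
are $O_{\mathfrak p}$-linear combinations of $k/2$ fixed vectors. By multilinearity, the determinant of any $k$ of them is divisible by $\mathfrak p^{\ell k/2}$. If it were nonzero, its norm would be at least $T^{\vre\ell k/2}$, and also $O(T^{Ck})$ by \eqref{eq:size}. Since $\vre\ell/2>C$, it vanishes. Hence there are $c_j\in E$, not all zero, with $\sum_jc_jy(ab_j)=0$ throughout the class.

\emph{The relation defines a proper subvariety.} The class lies in the zero set of
$$
P(g)=\prod_{(y_1,\dots,y_k)}(c_1y_1+\dots+c_ky_k),
$$
where $y_j$ runs over the $r$ roots of $f(gb_j,y)$. By symmetry, $P$ is a polynomial in $g$ of bounded degree. Suppose that it vanishes on $\sf G$. Then $\sum_j c_jy_j=0$ for some choice of roots in an algebraic closure of $K=\mathbb C({\sf G})$. Say $c_1\neq0$, so that $y_1\in K(y_2,\dots,y_k)$. Each extension $K(y_j)/K$ is unramified outside ${\sf D}b_j^{-1}$. Therefore $K(y_1)$ defines a connected unramified cover of degree $r$ of the complement of
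$$
{\sf D}b_1^{-1}\cap\big({\sf D}b_2^{-1}\cup\dots\cup{\sf D}b_k^{-1}\big).
$$
Since $b$ is generic, this set has complex codimension at least $2$ in the simply connected manifold ${\sf G}(\mathbb C)$, so its complement is simply connected too. This contradicts $r\ge2$, and proves the claim.
\end{proof}

\section{Proof of the main theorems}

Fix a maximal $F$-torus $\sf T$, and put $E=F_{\sf T}$, $X=X({\sf T})$ and $W=W({\sf G})\subset\mathrm{Aut}(X)$. We begin with standard remarks on tori (compare \cite[\S2]{jkz}). Any maximal $F$-torus has the form ${\sf T}'=g{\sf T}g^{-1}$ with $g\in{\sf G}(\bar F)$. Identifying its characters with $X$ by means of $g$, we obtain a homomorphism $\phi_{{\sf T}'}:\Gal(\bar F/F)\to\mathrm{Aut}(X)$ with kernel $\Gal(\bar F/F_{{\sf T}'})$. Since $g^{-1}\tau(g)$ normalises $\sf T$,
\begin{equation}\label{eq:twist}
\phi_{{\sf T}'}(\tau)\in W\phi_{\sf T}(\tau)\qquad\text{for all }\tau\in\Gal(\bar F/F).
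\end{equation}
In particular, $\phi_{\sf T}$ maps each of these kernels into $W$. The kernels generate $\Gal(\bar F/F_{\sf G})$, so \eqref{eq:twist} gives, for every ${\sf T}'$,
\begin{equation}\label{eq:inW}
\phi_{{\sf T}'}(\Gal(\bar F/E))\subset\phi_{{\sf T}'}(\Gal(\bar F/F_{\sf G}))\subset W.
\end{equation}

By Chevalley's theorem \cite[\S6]{st}, restriction to $\sf T$ identifies the class functions in $E[{\sf G}]$ with $E[X]^W$. A class function takes the same value at an element and at its semisimple part. Let $\Phi\subset X$ consist of the trivial character, the roots, and the weights of the embedding ${\sf G}\subset\mathrm{GL}_m$. Let $h\neq0$ be the class function extending $\prod(\chi-\chi')$, the product being over ordered pairs of distinct elements of $\Phi$. By Proposition \ref{p:var}, we may discard the $\gamma\in\Gamma$ with $h(\gamma)=0$.

Suppose that $h(\gamma)\ne0$. The semisimple part of $\gamma$ is then regular, so $\gamma$ is semisimple and its connected centraliser is a maximal $F$-torus ${\sf T}'=g{\sf T}g^{-1}$. Write $\gamma=gtg^{-1}$ and $\phi_\gamma=\phi_{{\sf T}'}$. Since $\gamma$ is $F$-rational,
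\begin{equation}\label{eq:action}
\tau(\chi(t))=(\phi_\gamma(\tau)\chi)(t)\qquad(\chi\in X).
\end{equation}
The eigenvalues of $\gamma$ are the values of the weights at $t$. The weights generate $X$, are permuted by $\phi_\gamma(\tau)$, and take distinct values at $t$. So $\tau$ fixes all the eigenvalues exactly when $\phi_\gamma(\tau)=1$. That is, $F_\gamma=F_{{\sf T}'}\supset F_{\sf G}$.

Let $W_\gamma=\phi_\gamma(\Gal(\bar F/E))$. If $W_\gamma=W$, then $\Gal(F_\gamma/F_{\sf G})\simeq W$ by \eqref{eq:inW}, and $\Gal(F_\gamma/F)\simeq\Pi({\sf G})$ by \eqref{eq:twist}. It remains to count, for each proper subgroup $W'\subset W$, the elements with $W_\gamma=W'$.

Choose $\chi_0\in X$ with trivial stabiliser in $W$. Then $\theta=\sum_{w\in W'}w\chi_0$, an element of the group algebra $E[X]$, has stabiliser $W'$. Let $f\in E[{\sf G}][y]$ be the polynomial whose coefficients are class functions and whose restriction to $\sf T$ is
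$$
\prod_{\theta'\in W\theta}(y-\theta').
$$
It has degree $|W:W'|\ge2$, and it is irreducible over $\mathbb C({\sf G})$. Indeed, its monic factors have regular coefficients because $\sf G$ is a normal variety. There are finitely many of them and $\sf G$ is connected, so each is invariant under conjugation. Each therefore restricts to a $W$-invariant factor of the product, whereas $W$ permutes the $\theta'$ transitively.

If $W_\gamma=W'$, then $\theta(t)\in E$ by \eqref{eq:action}, and $\theta(t)$ is a root of $f(\gamma,y)=f(t,y)$. By Proposition \ref{p:hilbert}, the exceptional elements of $\Gamma_T$ thus form a proportion $O(T^{-\sigma'})$ for some $\sigma'>0$. Since $N_T=T^{\alpha+o(1)}$, Theorems \ref{th:split} and \ref{th:general} hold for any $\delta<\sigma'/\alpha$. \qed

\begin{remark}\label{r:exp}{\rm
This remark concerns only the numerical value of $\delta$, and uses the known argument of \cite{lm,bg}. Let $d=\dim{\sf G}$. By \cite[Th.~5.1]{gn1}, there is $\rho>0$, explicit in terms of the automorphic spectrum, such that each coset of each principal congruence subgroup $\Gamma(\mathfrak a)$ has $\mu_T$-measure $|\Gamma:\Gamma(\mathfrak a)|^{-1}+O(N_T^{-\rho})$, uniformly. The range stated in \cite{gn} is $\delta<\rho/(3d+1)$.

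Let $f$ be one of the resolvents above. By \cite[Th.~3.6.2]{s}, for a set of primes $\mathfrak p$ of $F$ of positive density, which we may take to split completely in $E$, the $g\in{\sf G}(\mathbf F_{\mathfrak p})$ at which $h$ vanishes or $f$ has a root in $\mathbf F_{\mathfrak p}$ form a proportion at most $c<1$. By strong approximation and the count just quoted, the corresponding events in $\Gamma_T$, for distinct primes of norm at most $L$, have covariances $O(L^{2d}N_T^{-\rho})$. By Chebyshev's inequality, they all occur with probability $O(L^{-1}\log L+L^{2d}N_T^{-\rho})$. Taking $L=N_T^{\rho/(2d+1)}$ gives every $\delta<\rho/(2d+1)$, which includes the stated range.
}\end{remark}

\end{document}
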